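\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Hs}{\dot H^s}
\newcommand{\Hm}{\dot H^{-s}}
\newcommand{\F}{\mathcal F}
\newcommand{\NL}{\mathcal N}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1} #2.\par\smallskip}

\title{Type II blow up for the energy critical fractional heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_tu+(-\Delta)^su=|u|^{\frac{4s}{N-2s}}u$ on $\R^N$, where $0<s<1$ and $N>2s$. We prove that a radial solution can concentrate one bubble in finite time,
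$$u(t)-\la(t)^{-\frac{N-2s}2}Q\Big(\frac{\cdot}{\la(t)}\Big)\to u^*\ \text{ in }\Hs,\qquad \la(t)\to0\ \text{ as }t\to T,$$
if and only if $N<6s$. Here $Q$ is the extremal of the fractional Sobolev inequality. Finite time bubbling was known for $4s<N<6s$. In the remaining range $2s<N\le 4s$, where the scaling mode is not square integrable, we obtain the speeds
$$\la(t)\sim(T-t)^{\frac2{N-2s}}\ \text{ if }N<4s,\qquad \la(t)\sim\Big(\frac{T-t}{|\log(T-t)|^2}\Big)^{\frac1s}\ \text{ if }N=4s.$$
The construction rests on one Lyapounov functional for the velocity $\partial_tu$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $0<s<1$ and $N>2s$. This paper is concerned with the fractional heat equation
\begin{equation}\label{eq}
\partial_tu+(-\Delta)^su=|u|^{p-1}u,\qquad p=\frac{N+2s}{N-2s},\qquad x\in\R^N.
\end{equation}
It is the $L^2$ gradient flow of the energy
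$$E(u)=\frac12\int|(-\Delta)^{s/2}u|^2-\frac1{p+1}\int|u|^{p+1}.$$
The problem is critical, since $E$ is invariant under the scaling $u_\la(x)=\la^{-\frac{N-2s}2}u(x/\la)$. For a suitable constant $c_{N,s}>0$, the extremal of the Sobolev inequality \cite{L},
$$Q(y)=c_{N,s}(1+|y|^2)^{-\frac{N-2s}2},$$
is a stationary solution. A blow up at time $T$ is of type I if $(T-t)^{\frac1{p-1}}\|u(t)\|_{L^\infty}$ stays bounded, and of type II otherwise. The expected mechanism for type II blow up is the collapse of a bubble $Q_{\la(t)}$.

For the Laplacian, $s=1$, this mechanism was predicted in dimensions $3\le N\le6$ by Filippas, Herrero and Vel\'azquez \cite{FHV}. It was established by Schweyer \cite{S} for $N=4$, by del Pino, Musso and Wei \cite{PMW} for $N=5$, and by del Pino, Musso, Wei, Zhang and Zhou \cite{PMWZZ} for $N=3$. In Harada's example \cite{Ha1} for $N=6$, the bubble sits on a background which itself blows up. For $N\ge6$, finite time bubbling is excluded near the ground state \cite{CMR,Ha2}, and for radial solutions bounded in $\dot H^1$ \cite{KM,JK}.

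Much less is known for the nonlocal equation. Musso, Sire, Wei, Zheng and Zhou \cite{MSWZZ} obtained bubbling in infinite time on bounded domains for $N>4s$. Chen, Wei and Zhou \cite{CWZ} obtained type II blow up in finite time for $4s<N<6s$. The condition $N>4s$ means that the scaling mode $\partial_\la Q_\la$ belongs to $L^2$, and the scale then obeys an ordinary differential equation at leading order. For $N\le4s$ this mode is only a resonance, and the motion of the scale is governed by the tail of the bubble. To our knowledge, the existence of type II blow up was open in this whole range. It contains the half Laplacian in the plane, and every $s\ge\frac34$ in dimension three.

\subsection{Statement of the results}
We settle the range $2s<N\le4s$, and we determine all the dimensions in which a radial solution can concentrate one bubble in finite time. Let $X$ be the space of radial functions in $\Hs\cap\dot H^{3s}$. For $N=1$, radial means even.

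\begin{theorem}[Existence of type II blow up for $N<6s$]\label{main}
Let $0<s<1$ and $2s<N<6s$. There exist a nonempty open set $\mathcal O\subset X$ and a radial $\psi_0\in C_c^\infty(\R^N)$ with the following property. For every $g\in\mathcal O$ there is $\alpha\in(-1,1)$ such that the solution of \eqref{eq} with data $g+\alpha\psi_0$ blows up at a finite time $T$, and
\begin{equation}\label{conv}
u(t)-Q_{\la(t)}\to u^*\ \text{ in }\Hs,\qquad\la(t)\to0\qquad\text{as }t\to T.
\end{equation}
For some $c(u)>0$, the speed of concentration is
\begin{equation}\label{law}
\la(t)=c(u)(1+o(1))\times
\begin{cases}
(T-t)^{\frac2{N-2s}}&\text{if }2s<N<4s,\\[1mm]
\Big(\dfrac{T-t}{|\log(T-t)|^2}\Big)^{\frac1s}&\text{if }N=4s,\\[3mm]
(T-t)^{\frac2{6s-N}}&\text{if }4s<N<6s.
\end{cases}
\end{equation}
Moreover $(-\Delta)^su^*\in L^2$ and $\la(t)^{\frac{N-2s}2}\|u(t)\|_{L^\infty}\to Q(0)$. In particular the blow up is of type II.
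\end{theorem}

\begin{theorem}[No finite time bubbling for $N\ge6s$]\label{none}
Let $0<s<1$, $N\ge6s$ and $T<\infty$. No radial solution $u\in C([0,T);\Hs)\cap L^\infty_{loc}([0,T);L^\infty)$ of \eqref{eq} satisfies \eqref{conv}.
\end{theorem}

\noindent{\it Comments on the results}
\smallskip

{\it 1.} The new cases of Theorem \ref{main} are $2s<N\le4s$. For $4s<N<6s$, existence and the speed are due to \cite{CWZ}. We keep these cases because the same proof covers them, and it gives the convergence \eqref{conv} and the stability statement. For $N=2$ and $s=\frac12$, \eqref{eq} describes a harmonic function $U$ in $\R^3_+$ with the dynamical boundary condition $\partial_tU+\partial_\nu U=U^3$. The speed is then $\la\sim(T-t)^2|\log(T-t)|^{-4}$.

{\it 2.} Since $\mathcal O$ is open, the data can be taken in $C_c^\infty$. The regime survives any small radial perturbation after one parameter is adjusted. We do not prove that $\alpha$ is unique, and we do not treat faster speeds or nonradial data.

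{\it 3.} The scheme of the proof is the energy method of \cite{RR,RS,HR,S}: modulation, a high order Lyapounov functional, and a shooting argument as in \cite{CMM}. Those works expand the profile to high order by ODE techniques, which are not available for $(-\Delta)^s$. We work instead with $z=\partial_tu$, which solves the linearized equation exactly, and we take $E''(u)[z,z]$ as the Lyapounov functional. The leading term of its derivative vanishes by conformal symmetry. The solution is then recovered from $z$ by elliptic estimates. The proof of Theorem \ref{none} uses the dissipation of energy to control the scale, as in \cite{CMR,KM}.

\medskip
\noindent{\bf Notations.} We let $A=(-\Delta)^s$, $f(u)=|u|^{p-1}u$ and
$$a=N-2s,\qquad\sigma=\frac a{2s},\qquad\gamma=\min(\sigma,2-\sigma),\qquad p_*=\frac{p+1}p.$$
Thus $p=1+\frac2\sigma$ and $\frac N{p+1}=\frac a2$. The case $N=4s$ is $\sigma=1$, $p=3$. The condition $N<6s$ is $\sigma<2$, $p>2$.

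All functions are radial. We write $\|\cdot\|_q$ for the $L^q$ norm, and $(\cdot,\cdot)$ for the $L^2$ product or the duality between $\Hs\subset L^{p+1}$ and $\Hm\supset L^{p_*}$. We set $(v,w)_s=(Av,w)$, and $v\perp w$ always means $(v,w)_s=0$. We write $x\approx y$ if $x\lesssim y\lesssim x$. The letter $c$ denotes a small positive constant which may change from line to line.

The linearized operator and its resonance are
$$H=A-V,\qquad V=pQ^{p-1}\approx\langle y\rangle^{-4s},\qquad Z=\frac{1-|y|^2}{1+|y|^2}\,Q.$$
We have $\partial_\la Q_\la=-\frac a{2\la}Z_\la$, and hence $HZ=0$ and $Z\perp Q$. Let $\Phi=AZ=VZ$ and $c_1=\int Q^p$. Then
\begin{equation}\label{ident}
\int\Phi=-c_1,\qquad\int f''(Q)Z^3=0.
\end{equation}
The first identity is the derivative of $\int Q_\la^p=c_1\la^{a/2}$. The second holds because the inversion $y\mapsto y/|y|^2$ preserves $Q^{p+1}dy$ and changes the sign of $Z/Q$.

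As an exception to the scaling notation, we put $V_\la=f'(Q_\la)$ and $H_\la=A-V_\la$. For $u=Q_\la+\e$,
$$-Au+f(u)=-H_\la\e+\NL(\e),\qquad\NL(\e)=f(u)-f(Q_\la)-V_\la\e.$$
If $p>2$, we let $W=Q_\la^{p-2}|\e|+|\e|^{p-1}$. Then, uniformly in $d\in(0,1]$,
\begin{equation}\label{point}
\begin{gathered}
|f'(u)-V_\la|+Q_\la|f''(u)-f''(Q_\la)|\lesssim W,\qquad|\NL(\e)|\lesssim W|\e|,\\
W\lesssim d\,V_\la+d^{2-p}|\e|^{p-1}.
\end{gathered}
\end{equation}
We shall often use the Sobolev inequality
\begin{equation}\label{sob}
\|w\|_q\lesssim\|w\|_{\Hs}+\|Aw\|_2\qquad\text{if }\ p+1\le q<\infty\ \text{ and }\ \frac Nq\ge s(\sigma-1).
\end{equation}
For $\sigma<2$ we define $q_*$ by $N/q_*=\max(s,ps(\sigma-1))$. Then $q_*>\max(2,\frac N{2s})$, and \eqref{sob} applies to $q=pq_*$.

In Sections \ref{secprofile} to \ref{secclose} we assume $N<6s$, except in Subsection \ref{secres}.

\section{Construction of the approximate profile}\label{secprofile}

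\subsection{Localization of the resonance}\label{secres}
We localize $Z$ with the kernel $\Ga_\rho$ of $e^{-\rho A}$, because this operation commutes with $A$. Let
$$\Zt=\la^{-a/2}Z_\la,\qquad\Psi=\Psi_{\la,\rho}=\Zt-\Ga_\rho*\Zt=\int_0^\rho\Ga_{\rho'}*A\Zt\,d\rho'.$$
Here $A\Zt=\la^{-N}\Phi(\cdot/\la)$, and $\widehat\Phi$ is bounded and rapidly decreasing. Since $|1-\cos t|\lesssim|t|^{3s/2}$,
\begin{equation}\label{holder}
|\widehat\varphi(\xi)-\widehat\varphi(0)|\lesssim|\xi|^{3s/2}\qquad\text{for every even }\varphi=O(\langle y\rangle^{-N-2s}).
\end{equation}
Let $c_2=\Ga_1(0)/\sigma$, so that $(2\pi)^{-N}\int|\xi|^{-2s}e^{-\rho|\xi|^{2s}}d\xi=c_2\rho^{-\sigma}$. By Plancherel's formula, \eqref{ident} and \eqref{holder}, we have for $j\in\{-1,0,1\}$:
\begin{gather}
\|\Ga_\rho\|_{\dot H^{js}}\lesssim\rho^{-\frac{1+\sigma+j}2},\qquad
\|\Ga_\rho*A\Zt\|_{\dot H^{js}}\lesssim(\rho+\la^{2s})^{-\frac{1+\sigma+j}2},\label{k1}\\
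\|\Ga_\rho*A\Zt+c_1\Ga_\rho\|_{\Hm}\lesssim\rho^{-\sigma/2}(\la^{2s}/\rho)^{3/4},\label{k2}\\
(\Zt,\Ga_\rho)=-c_1c_2\,\rho^{-\sigma}\big(1+O((\la^{2s}/\rho)^{3/4})\big).\label{k3}
\end{gather}
Define $L(\varrho)=(Z,\Psi_{1,\varrho})$. Then $L(0)=0$, $L'$ is positive and bounded, and
\begin{equation}\label{k4}
(Z_\la,\Psi_{\la,\rho})=\la^{s(2-\sigma)}L(\rho/\la^{2s}),\qquad
L'(\varrho)=c_1^2c_2\,\varrho^{-\sigma}\big(1+O(\varrho^{-3/4})\big).
\end{equation}
Finally $H_\la\Zt=0$. Hence for $u=Q_\la+\e\in\Hs$,
\begin{equation}\label{flux}
(-Au+f(u),\Psi)=(\e,\Ga_\rho*A\Zt)-(V_\la\e,\Ga_\rho*\Zt)+(\NL(\e),\Psi).
\end{equation}

\subsection{A profile with prescribed velocity}
We build a function close to $Q$ at which the velocity of the flow is close to $bZ$. It will only serve to prepare the initial data. Recall that, as $s<1$ and $f\in C^2$, the map $u\mapsto f(u)$ is $C^1$ from the algebra $\Hs\cap L^\infty$ to $H^s$.

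\begin{proposition}[Approximate profile]\label{profile}
There is $c_0>0$ such that the following holds. For small $b>0$ there exists $Q_b=Q+e\in X$, with $e\perp Z$ and $\|e\|_X\to0$ as $b\to0$, for which $\zeta_b=-AQ_b+f(Q_b)$ satisfies
$$\|\zeta_b-bZ\|_{\Hs}\lesssim b^{1+\frac\gamma2+c_0},\qquad
\|\zeta_b\|_2\lesssim\begin{cases}b^{\frac1{2-\gamma}+c_0}&\text{if }\sigma\ne1,\\ b|\log b|&\text{if }\sigma=1.\end{cases}$$
\end{proposition}

\begin{proof}
Here $\la=1$. Let $\iota>0$ be small and $\varrho=b^{-1-\iota}$.

\step1{Choice of the velocity}
Set
$$\zeta=b\Big(\Psi_{1,\varrho}-\frac{L(\varrho)}{L'(\varrho)}\,\Ga_\varrho*\Phi\Big).$$
Since $(Z,\Ga_\varrho*\Phi)=L'(\varrho)$, we have $(\zeta,Z)=0$. By \eqref{k4}, $L/L'\lesssim\varrho^{\max(1,\sigma)}\log\varrho$. As $\max(1,\sigma)-\frac\sigma2=1-\frac\gamma2$, \eqref{k1} gives
\begin{equation}\label{zeta}
\|\zeta-bZ\|_{\Hs}+\varrho^{-\frac12}\|\zeta\|_2+\varrho^{-1}\|\zeta\|_{\Hm}\lesssim b\varrho^{-\frac\gamma2}\log\varrho.
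\end{equation}
We also have $\|\zeta\|_\infty\lesssim b$.

\step2{The elliptic problem}
Let $Y=\{e\in\Hs:\ Ae\in L^2,\ e\perp Z\}$. By Lemma \ref{spectral}, $H$ is an isomorphism from $Y$ onto $\{g\in\Hm\cap L^2:\ (g,Z)=0\}$. Since $Y\subset L^{p+1}\cap L^{2p}$, the map $\NL:Y\to L^{p_*}\cap L^2$ has a small Lipschitz constant near $0$. The contraction principle thus gives $e\in Y$ with
$$He=\NL(e)-\mu\Phi-\zeta,\qquad\mu=\frac{(\NL(e),Z)}{(\Phi,Z)},\qquad\|e\|_Y\lesssim b^{\frac\gamma2-O(\iota)}.$$
Therefore $\zeta_b=\zeta+\mu\Phi$, and $|\mu|\lesssim\|e\|_{\Hs}^2\lesssim b^{\gamma-O(\iota)}$.

By \eqref{sob}, $Ae=f(Q+e)-f(Q)-\zeta_b$ tends to $0$ in $L^{q_*}$. Then $e\to0$ in $L^\infty$ by \eqref{linfty}, and so $Ae\to0$ in $H^s$. This proves $\|e\|_X\to0$.

\step3{Size of the multiplier}
Lemma \ref{nonlin} gives $\|He\|_2\lesssim\|\zeta\|_2+|\mu|$. We use Lemma \ref{coer} on the dyadic shells of $\{|y|\le b^{-1/s}\}$, and H\"older's inequality outside. This yields
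$$\int Ve^2\lesssim|\log b|^3\big(\|\zeta\|_2^2+\mu^2\big)+b^2\lesssim b^{1+\gamma-O(\iota)}+|\log b|^3\mu^2.$$
Moreover $|\mu|\lesssim\int Ve^2+\int Q|e|^p$.

If $\sigma\le1$, we use $Q|e|^p\lesssim Ve^2+|e|^{p+1}$ and $\frac\gamma2(p+1)=1+\gamma$. The term $|\log b|^3\mu^2$ is absorbed by Step 2, and $|\mu|\lesssim b^{1+\gamma-O(\iota)}$.

If $\sigma>1$, we use
$$\int Q|e|^p\lesssim\Big(\int Ve^2\Big)^{\frac\sigma2}\Big(\int|e|^{p+1}\Big)^{1-\frac\sigma2},\qquad
(1+\gamma)\frac\sigma2+\frac\gamma2(p+1)\Big(1-\frac\sigma2\Big)=\frac2\sigma.$$
The terms in $\mu^2$ and $|\mu|^\sigma$ are absorbed in the same way, and $|\mu|\lesssim b^{1+\gamma-O(\iota)}+b^{\frac2\sigma-O(\iota)}$. Note that $\frac2\sigma>2-\frac\sigma2=1+\frac\gamma2$.

In both cases $|\mu|\lesssim b^{1+\frac\gamma2+c}$ for small $\iota$. The proposition now follows from \eqref{zeta}, since $\frac{1+\gamma}2>\frac1{2-\gamma}$ for $0<\gamma<1$.
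\end{proof}

We fix two exponents for the rest of the construction:
\begin{equation}\label{beta}
\begin{cases}\nu=0,\quad\max\big(0,\ 3-\frac2\gamma,\ \gamma-2c_0\big)<\beta<\gamma&\text{if }\sigma\ne1,\\
\nu=\frac1{100},\quad\beta=1&\text{if }\sigma=1.\end{cases}
\end{equation}
This is possible because $3-\frac2\gamma<\gamma$ for $\gamma<1$.

\section{Decomposition of the flow and proof of Theorem \ref{main}}

\subsection{Decomposition of the solution and of its velocity}
For $u_0\in X\subset L^\infty$ there is a unique maximal solution $u\in C([0,T);X)$. It depends continuously on $u_0$, and it is unbounded in $L^\infty$ if $T<\infty$. Its velocity $z=\partial_tu$ satisfies
\begin{equation}\label{eqz}
\partial_tz+Az=f'(u)z,\qquad z\in C([0,T);H^s)\cap C((0,T);H^{2s})\cap C^1((0,T);L^2).
\end{equation}
This is the standard theory of \cite[Chapter 3]{He}, applied to $w=u-u_0$. Indeed $A$ is sectorial on $H^s$ with domain $H^{3s}$, and $w\mapsto f(u_0+w)-Au_0$ is $C^1$ from $H^j$ to $H^s$ for $\frac N2<j<3s$.

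As long as $u(t)$ is close in $\Hs$ to a bubble, the implicit function theorem gives a $C^1$ scale $\la(t)$ such that
$$u=Q_\la+\e,\quad\e\perp Z_\la.$$
We then split the velocity as
$$z=kZ_\la+\eta,\quad\eta\perp Z_\la.$$
We introduce the parameters
$$\theta=\la^{s\gamma},\qquad m=\frac\gamma\sigma k\theta,\qquad b=\la^{2s}k.$$
We shall see that $\theta_t\simeq-m$ and that $m$ varies slowly. The energies are
$$D=\|z\|_2,\qquad h=\|\eta\|_{\Hs},\qquad\F=\|z\|_{\Hs}^2-\int f'(u)z^2.$$
The last two will be compared with
$$G(t)=\theta(0)^{-\beta}+\int_0^tm^4\theta^{-1-\beta}\,dt'.$$

\subsection{Admissible solutions}
Let $\delta>0$ be a small constant. The number $\theta_0>0$ is chosen last, and is small with respect to all other constants.

\begin{definition}\label{adm}
A solution with $\theta(0)\le2\theta_0$ and $\frac12\le m(0)\le2$ is admissible on an interval $I$ starting at $0$ if, for all $t'\le t$ in $I$,
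\begin{gather}
\|\e(t)\|_{\Hs}\le\delta,\qquad D(t)\le2\theta(t)^{-\nu},\qquad h(t)^2\le\theta(t)^{-\beta/4}G(t),\label{B1}\\
\frac12\Big(\frac{\theta(t)}{\theta(t')}\Big)^\nu\le\frac{m(t)}{m(t')}\le2\Big(\frac{\theta(t')}{\theta(t)}\Big)^\nu.\label{B2}
\end{gather}
\end{definition}

\begin{lemma}[Bounds for admissible solutions]\label{basic}
For an admissible solution, $\theta$ decreases and
\begin{gather}
\theta^\nu\lesssim m\lesssim\theta^{-\nu},\qquad b\lesssim\theta^{1-\nu},\qquad h\lesssim k,\label{b0}\\
G\approx m^3\theta^{-\beta},\qquad G'\approx kG,\qquad\la^{2s}k^3\lesssim G,\label{b1}\\
\|A\e\|_2\lesssim D,\qquad\|\e\|_q\lesssim\theta^{-\nu}\ \text{ for $q$ as in \eqref{sob}},\label{b2}\\
\|V_\la\e\|_2\lesssim\la^sk,\qquad\|V_\la\e\|_{p_*}\lesssim b,\qquad\la^{a/2}\|\e\|_\infty\lesssim b^c,\label{b3}\\
\theta_t=-m(1+O(b)),\qquad\|\partial_t\e\|_{\Hs}\lesssim h+G^{1/2}.\label{b4}
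\end{gather}
\end{lemma}

\begin{proof}
\step1{The parameters}
Let $\hat k=-\frac a2\frac{\la_t}\la$, so that $\partial_t\e=(k-\hat k)Z_\la+\eta$. We differentiate $\int\e V_\la Z_\la=0$ and use $|\partial_t(V_\la Z_\la)|\lesssim|\hat k|V_\la Q_\la$. This gives
\begin{equation}\label{khat}
|k-\hat k|\lesssim|\hat k|\,\|V_\la\e\|_{p_*}\lesssim\delta|\hat k|.
\end{equation}
Hence $\theta_t=-\frac\gamma\sigma\hat k\theta=-m(1+O(\delta))<0$. The bounds on $m$ follow from \eqref{B2}, and $b\approx m\theta^{2/\gamma-1}$.

We write the integral defining $G$ in the variable $\theta$. Since $3\nu<\beta$, \eqref{B2} gives $G\approx m^3\theta^{-\beta}$, and then $G'\approx kG$. Finally $\la^{2s}k^3\approx m^3\theta^{2/\gamma-3}\lesssim G$ by \eqref{beta}.

\step2{Elliptic bounds}
Lemmas \ref{coer} and \ref{nonlin} with $r=2$ give \eqref{b2}. Now let
\begin{equation}\label{defr}
\frac Nr=\frac a2+\omega,\qquad\omega=s\gamma\Big(\frac12-\frac\beta4\Big).
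\end{equation}
Then $\max(2,\frac Na,\frac N{2s})<r<p+1$, and
$$\|kZ_\la\|_r\approx k\la^\omega\approx m\theta^{-\frac12-\frac\beta4}.$$
On the set where $|z|>2k|Z_\la|$ we have $|z|\le2|\eta|$. Interpolating there between $L^2$ and $L^{p+1}$, we get $\|z\|_r\lesssim k\la^\omega+D+h$. By \eqref{B1},
$$D+h\lesssim\theta^{-\nu}+m^{3/2}\theta^{-5\beta/8}\lesssim k\la^\omega.$$
Thus $h\lesssim k$ and $\|z\|_r\lesssim k\la^\omega$. After rescaling, Lemmas \ref{coer} and \ref{nonlin} give
$$\|A\e\|_r\lesssim k\la^\omega,\qquad\|V_\la\e\|_q\lesssim\la^{\frac Nq-\frac Nr}\|z\|_r\lesssim k\la^{\frac Nq-\frac a2}\quad(p_*\le q\le r).$$
Together with \eqref{linfty}, this proves \eqref{b3}.

Going back to \eqref{khat}, we find $|k-\hat k|\lesssim kb\lesssim m^2\lesssim G^{1/2}$. This proves \eqref{b4}.
\end{proof}

\subsection{Modulation equations}
In this subsection and the next, we also assume the energy bound
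\begin{equation}\label{sharp}
h(t)^2+\int_0^t\|\partial_tz\|_2^2\,dt'\le C_*G(t).
\end{equation}
The implicit constants may depend on $C_*$.

\begin{lemma}[Modulation equations]\label{modul}
Let $u$ be admissible and satisfy \eqref{sharp} on $I$.

\noindent(i) If $\sigma\ge1$ and $\rho\approx1/k(t)$, then at time $t$
\begin{equation}\label{modlaw}
\frac\sigma\gamma\,m\,L\Big(\frac\rho{\la^{2s}}\Big)=-c_1(\e,\Ga_\rho)+\begin{cases}O(\theta^c)&\text{if }\sigma>1,\\O(m)&\text{if }\sigma=1.\end{cases}
\end{equation}
(ii) If $t'\le t$ and $\theta(t')\le2\theta(t)$, then
\begin{equation}\label{slow}
\Big|\log\frac{m(t)}{m(t')}\Big|\lesssim\begin{cases}\theta(t)^c&\text{if }\sigma\ne1,\\|\log\theta(t)|^{-1}&\text{if }\sigma=1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $\rho\approx1/k$ we have $\la^{2s}/\rho\approx b$, and by \eqref{b1}
\begin{equation}\label{small}
\rho^{\gamma/2}G^{1/2}\approx\theta^{\frac{\gamma-\beta}2}\ \text{ if }\sigma\ne1,\qquad\rho^{1/2}G^{1/2}\approx m\ \text{ if }\sigma=1.
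\end{equation}

\step1{Proof of (i)}
Here $\gamma=2-\sigma$. We evaluate each term of \eqref{flux}. By \eqref{k4}, the left hand side is
$$(z,\Psi)=\frac\sigma\gamma mL(\rho/\la^{2s})+(\eta,\Psi).$$
By \eqref{k1}, $\|\Psi\|_{\Hm}\lesssim\rho^{\gamma/2}$. So $|(\eta,\Psi)|\lesssim\rho^{\gamma/2}G^{1/2}$, which is acceptable by \eqref{small}.

By \eqref{k1}, \eqref{k2} and \eqref{b3}, the two linear terms on the right hand side of \eqref{flux} add up to
$$-c_1(\e,\Ga_\rho)+O(\rho^{-\sigma/2}b^{3/4}).$$
Since $\frac3{2\gamma}+\frac\gamma2-\frac74\ge\frac14$, this error is $O(m\theta^{1/5})$.

For the nonlinear term, we have
$$\|\Psi\|_{p+1}\lesssim\la^{-a/2}\approx\frac mb,\qquad
\|\Psi\|_{q_*'}\lesssim\int_0^\rho\|\Ga_{\rho'}\|_{q_*'}\,d\rho'\lesssim\rho^{1-\frac N{2sq_*}}.$$
Hence \eqref{point}, \eqref{b2} and \eqref{b3} give
$$|(\NL(\e),\Psi)|\lesssim d\,m+d^{2-p}\theta^{-p\nu}\rho^{1-\frac N{2sq_*}}.$$
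The exponent of $\rho$ is positive, and it equals $\frac12$ when $\sigma=1$. We take $d$ to be a small power of $\theta$ and obtain $O(m\theta^c)$. This proves (i).

\step2{Proof of (ii) for $\sigma\ge1$}
Let $\rho=1/k(t)$. On $[t',t]$, each of $\theta,m,k,G$ varies by a bounded factor, and $t-t'\lesssim\rho$. By \eqref{b4} and \eqref{k1},
$$|(\e(t)-\e(t'),\Ga_\rho)|\lesssim\rho^{1-\sigma/2}G^{1/2}=\rho^{\gamma/2}G^{1/2}.$$
We subtract the identities \eqref{modlaw} at $t$ and $t'$, written with the same $\rho$.

If $\sigma>1$, \eqref{k4} shows that $L=\|Z\|_2^2+O(b^{\sigma-1})$ at both times. Hence $|m(t)-m(t')|\lesssim\theta^c$. If $\sigma=1$, the two values of $L$ are comparable to $|\log\theta|$ and differ by $O(1)$. Hence $|m(t)-m(t')|\lesssim m/|\log\theta|$.

\step3{Proof of (ii) for $\sigma<1$}
Now $\gamma=\sigma$, $m\approx1$ and $kZ_\la=m\Zt$. With the same $\rho$, \eqref{k1} and \eqref{k3} give at both times
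$$\rho^\sigma(z,\Ga_\rho)=-c_1c_2m+O\big(b^{3/4}+\rho^{\sigma/2}G^{1/2}\big).$$
On the other hand, \eqref{sharp} gives $\|z(t)-z(t')\|_2\lesssim\rho^{1/2}G^{1/2}$. Thus
$$\rho^\sigma|(z(t)-z(t'),\Ga_\rho)|\lesssim\rho^{\sigma/2}G^{1/2},$$
and \eqref{small} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $u$ be a solution which, on its whole interval of existence $[0,T)$, is admissible, satisfies \eqref{sharp}, and satisfies $\F\ge-KG$ for some constant $K$. Proposition \ref{boot} below produces such solutions from the data described in Theorem \ref{main}. We show that they have all the stated properties.

\step1{Blow up in finite time}
By \eqref{b0} and \eqref{b4}, $(\theta^{1-\nu})_t\le-c$, so $T<\infty$. By \eqref{b3}, $\la^{a/2}\|u\|_\infty=Q(0)+O(b^c)$. Since $u$ is unbounded and $\la$ decreases, $\la(t)\to0$ as $t\to T$. Thus $b\to0$ and $\la^{a/2}\|u\|_\infty\to Q(0)$.

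\step2{The speed for $N\ne4s$}
We sum \eqref{slow} over the intervals on which $\theta$ is halved. This shows that $m$ has a limit $m_*>0$. Then \eqref{b4} gives $\theta=m_*(T-t)(1+o(1))$. This is \eqref{law}, because $2s\gamma=\min(N-2s,6s-N)$.

\step3{The speed for $N=4s$}
Here $\theta=\la^s$ and $b=m\theta$. Let $\tau=T-t$. Summing \eqref{slow} gives
$$|\log m|\lesssim\log|\log\theta|,\qquad
\Big|\log\frac{m(t'')}{m(t)}\Big|\lesssim\frac{1+\log(\theta(t)/\theta(t''))}{|\log\theta(t)|}\quad\text{for }t''\ge t.$$
We integrate $dt=-(1+O(b))\,d\theta/m$ from $t$ to $T$ and obtain
$$\theta=m\tau\Big(1+O\Big(\frac1{|\log\tau|}\Big)\Big),\qquad\log\frac\tau{\la^{2s}}=|\log\tau|+O(\log|\log\tau|).$$

To find the logarithmic correction, we test $u$ against the backward heat kernel. Let $w(t)=(u(t),\Ga_\tau)$. Since $Q_\la\lesssim\theta|x|^{-2s}$, we have $(Q_\la,\Ga_\tau)\lesssim\theta/\tau\approx m$. So \eqref{modlaw} with $\rho=\tau$, together with \eqref{k4}, yields
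\begin{equation}\label{w1}
w=-c_1c_2\,m\,\big(|\log\tau|+O(\log|\log\tau|)\big).
\end{equation}

On the other hand $w'=(u^3,\Ga_\tau)$. As $\Ga_\tau(0)=c_2\tau^{-2}$, \eqref{holder} gives
$$(Q_\la^3,\Ga_\tau)=c_1c_2\,\theta\tau^{-2}(1+O(b^{3/4})).$$
By \eqref{b2} and \eqref{b3},
$$|(u^3-Q_\la^3,\Ga_\tau)|\lesssim\|V_\la\e\|_{4/3}\|\Ga_\tau\|_4+\|\e\|_{12}^3\|\Ga_\tau\|_{4/3}
\lesssim b\tau^{-\frac32}+\theta^{-3\nu}\tau^{-\frac12}\lesssim m\tau^{-\frac34}.$$
Therefore $w'=c_1c_2\frac m\tau(1+O(|\log\tau|^{-1}))$. Dividing by \eqref{w1}, we get
$$\frac d{dt}\log\big(-w\,|\log\tau|\big)=O\Big(\frac{\log|\log\tau|}{\tau|\log\tau|^2}\Big).$$
The right hand side is integrable up to $T$. Hence $-w|\log\tau|$ has a positive limit, and by \eqref{w1} so does $m|\log\tau|^2$. Since $\la^s=m\tau(1+o(1))$, \eqref{law} follows.

In all three cases $\la^{2s}=o(T-t)$. Hence $(T-t)^{\frac1{p-1}}\|u\|_\infty\approx((T-t)/\la^{2s})^{\sigma/2}\to\infty$.

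\step4{The asymptotic profile}
By \eqref{b4} and \eqref{sharp},
\begin{equation}\label{length}
\int_0^T\|\partial_t\e\|_{\Hs}\,dt\lesssim\int_0^TG^{1/2}dt\lesssim\int_0^{2\theta_0}\theta^{-\frac{\beta+\nu}2}d\theta\lesssim\theta_0^{1/3}.
\end{equation}
This proves \eqref{conv}. Next, \eqref{eqz} gives $(D^2)'=-2\F\le2KG$. Near $T$ we have $G\approx(T-t)^{-\beta}$ with $\beta<1$ if $\sigma\ne1$, and $G\approx\tau^{-1}|\log\tau|^{-4}$ if $\sigma=1$. So $D$ is bounded, and $Au^*\in L^2$ by \eqref{b2}. This proves Theorem \ref{main}, assuming Proposition \ref{boot}.\qed

\section{Initial data and bootstrap}

We first choose the shooting direction. Since $(HQ,Q)<0$, the form of $H$ takes negative values on $H^s$, by density. As $V$ is relatively compact, $H$ has a radial eigenfunction $\phi\in H^{3s}$ with a negative eigenvalue. It satisfies $(H(H\phi),H\phi)<0$. This inequality is open in $X$, and it is unchanged when a multiple of $Z$ is added to $\phi$. So there is a radial $\psi\in C_c^\infty$ with
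\begin{equation}\label{psi}
\psi\perp Z,\qquad(H(H\psi),H\psi)<0,\qquad(H\psi,Q)_s\ne0.
\end{equation}
The last property follows from the second one and Lemma \ref{spectral}.

Let $K$ and $K_1$ be large constants, fixed in this order in Section \ref{secclose}. We set
$$\la_0=\theta_0^{\frac1{s\gamma}},\qquad b_0=\frac{\sigma\la_0^{2s}}{\gamma\theta_0},\qquad\ell_0=\la_0^{2s}\theta_0^{-\beta/2},$$
and
$$g_0=(Q_{b_0})_{\la_0},\qquad\psi_0=K_1\ell_0\,\psi_{\la_0}.$$
Below, $o(\cdot)$ refers to $\theta_0\to0$. We have $b_0^{\gamma/2}\approx\theta_0^{1-\gamma/2}$, $\ell_0\approx b_0\theta_0^{1-\beta/2}$ and $b_0\lesssim\theta_0$. Hence \eqref{beta} gives
$$b_0^{1+\frac\gamma2+c_0}=o(\ell_0),\qquad\ell_0=o(b_0).$$

Consider the data $g_0+\alpha\psi_0$ with $|\alpha|\le1$. Then $\la(0)=\la_0$. By Proposition \ref{profile} and the differentiability of $f$,
\begin{equation}\label{z0}
\la_0^{2s}z(0)=\big(\zeta_{b_0}-\alpha K_1\ell_0H\psi+o_{H^s}(\ell_0)\big)_{\la_0},\qquad\zeta_{b_0}=b_0Z+o_{\Hs}(\ell_0).
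\end{equation}
It follows that $m(0)=1+o(1)$ and $h(0)\lesssim K_1\theta_0^{-\beta/2}$. Since $\la_0^s\approx b_0^{1/(2-\gamma)}$, we also get $D(0)=o(1)$ if $\sigma\ne1$, and $D(0)\lesssim|\log\theta_0|$ if $\sigma=1$. Thus, for a constant $K_2$ depending only on $K_1$,
\begin{equation}\label{init}
\begin{gathered}
\theta(0)<2\theta_0,\qquad\tfrac12<m(0)<2,\qquad\|\e(0)\|_{\Hs}<\tfrac\delta2,\\
D(0)<\theta(0)^{-\nu},\qquad h(0)^2<K_2G(0).
\end{gathered}
\end{equation}
These conditions are open in $X$.

\begin{proposition}[Bootstrap]\label{boot}
For small $\theta_0$, there is a neighborhood $\mathcal O$ of $g_0$ in $X$ with the following property. For each $g\in\mathcal O$ there is $\alpha\in(-1,1)$ such that the solution with data $g+\alpha\psi_0$ is admissible, and satisfies \eqref{sharp} and $\F>-KG$, on its whole interval of existence.
\end{proposition}

The proof has three parts. We first show that $\F$ is almost decreasing. We deduce that admissibility cannot be lost while $\F\ge-2KG$. We finally choose $\alpha$ so that $\F$ never reaches $-KG$.

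\section{Lyapounov monotonicity}

The negative direction of $\F$ is measured by
$$\kappa=(z,Q_\la)_s=(\eta,Q_\la)_s=\int\eta\,Q_\la^p.$$

\begin{proposition}[Lyapounov monotonicity]\label{lyap}
There are constants $c,C>0$, independent of $K$, $K_1$ and $\theta_0$, such that every admissible solution satisfies
\begin{gather}
|\F-(H_\la\eta,\eta)|\le CG+C\|\e\|_{\Hs}h^2,\label{F1}\\
\F\ge c\,h^2-C\kappa^2-CG,\label{F2}
\end{gather}
and, for $t>0$,
\begin{gather}
\F'\le-\|\partial_tz\|_2^2+CG',\label{F3}\\
\la^{-2s}\kappa^2+|(\kappa^2)'|\le C\big(\|\partial_tz\|_2^2+G'\big).\label{F4}
\end{gather}
\end{proposition}

\begin{proof}
We use Lemma \ref{basic} throughout. Note that $\nu(p-1)=2\nu$, because $\nu=0$ unless $p=3$. Let $P=f'(u)-V_\la$, so that $|P|\lesssim W$.

\step1{Bounds on the potential}
We claim that
\begin{equation}\label{pot}
k^2\int WQ_\la^2\lesssim G,\qquad k^2\|WQ_\la\|_2^2+\big\||\e|^{p-1}\eta\big\|_2^2+h^3\lesssim G'.
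\end{equation}
The part $Q_\la^{p-2}|\e|$ of $W$ is controlled by \eqref{b3} and \eqref{b1}:
$$k^2\int Q_\la^p|\e|\lesssim k^2\|V_\la\e\|_{p_*}\lesssim\la^{2s}k^3\lesssim G,\qquad k^2\|V_\la\e\|_2^2\lesssim\la^{2s}k^4\lesssim G'.$$

For the part $|\e|^{p-1}$, let $\omega_1=s\gamma(1-\frac\beta4)$, and define $r_1,q_1$ by
$$\frac N{r_1}=\frac a2+\omega_1,\qquad\frac N{q_1}=\sigma(s-\omega_1).$$
Then $Q\in L^{r_1}$. The exponent $q_1$ is allowed in \eqref{sob} because $\sigma\gamma\le1$. H\"older's inequality gives
$$k^2\int|\e|^{p-1}Q_\la^2\le k^2\|\e\|_{q_1}^{p-1}\|Q_\la\|_{r_1}^2\lesssim k^2\theta^{-2\nu}\la^{2\omega_1}\approx m^2\theta^{-\frac\beta2-2\nu}\lesssim G.$$
Similarly, take $r,\omega$ from \eqref{defr} and $N/q_2=\frac\sigma2(s-\omega)$. The exponent $q_2$ is allowed because $\sigma\omega\le s(2-\sigma)$. Then
$$k^2\big\||\e|^{p-1}Q_\la\big\|_2^2\le k^2\|\e\|_{q_2}^{2(p-1)}\|Q_\la\|_r^2\lesssim m^2\theta^{-1-\frac\beta2-4\nu}\lesssim G'.$$
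Finally, by \eqref{B1} and $G'\approx m\theta^{-1}G$,
\begin{gather*}
\big\||\e|^{p-1}\eta\big\|_2^2\lesssim\|\e\|_{2(p+1)}^{2(p-1)}h^2\lesssim\theta^{-4\nu-\frac\beta4}G\lesssim G',\\
h^3\lesssim m^{\frac32}\theta^{-\frac{7\beta}8}G\lesssim G'.
\end{gather*}
This proves \eqref{pot}.

\step2{Coercivity of the functional}
Since $H_\la Z_\la=0$, we have $\F=(H_\la\eta,\eta)-\int Pz^2$. As $|Z|\le Q$,
$$\int|P|z^2\lesssim k^2\int WQ_\la^2+\|W\|_{\frac N{2s}}h^2\lesssim G+\|\e\|_{\Hs}h^2.$$
This is \eqref{F1}. Then \eqref{F2} follows from Lemma \ref{spectral}, for small $\delta$.

\step3{Coercivity of the dissipation}
Let $\Omega=\|H_\la\eta\|_2$. Lemma \ref{coer} with $r=2$ gives
\begin{equation}\label{Om1}
\|V_\la\eta\|_2\lesssim\Omega,\qquad\|V_\la\eta\|_{p_*}\lesssim\la^s\Omega.
\end{equation}
By \eqref{eqz}, $H_\la\eta=-\partial_tz+kPZ_\la+P\eta$. So \eqref{point} yields
$$\Omega\lesssim\|\partial_tz\|_2+k\|WQ_\la\|_2+d\|V_\la\eta\|_2+d^{2-p}\big\||\e|^{p-1}\eta\big\|_2.$$
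For a small fixed $d$, the third term is absorbed. By \eqref{pot},
\begin{equation}\label{Om2}
\Omega^2\lesssim\|\partial_tz\|_2^2+G'.
\end{equation}

\step4{Energy identity}
From \eqref{eqz},
$$\F'=-2\|\partial_tz\|_2^2-\int f''(u)z^3.$$
We first replace $f''(u)$ by $f''(Q_\la)$. Both are bounded in $L^{\frac{p+1}{p-2}}$. Hence \eqref{point} and \eqref{pot} give
$$\int|f''(u)-f''(Q_\la)|\,|z|^3\lesssim k^3\int WQ_\la^2+h^3\lesssim G'.$$
We then expand $z^3=(kZ_\la+\eta)^3$. The term in $k^3$ would be too large, but it vanishes by \eqref{ident}. Therefore
\begin{align*}
\Big|\int f''(Q_\la)z^3\Big|&\lesssim k^2\int Q_\la^p|\eta|+k\int V_\la\eta^2+h^3\\
&\lesssim(k^2+kh)\|V_\la\eta\|_{p_*}+G'\lesssim\la^sk^2\Omega+G'.
\end{align*}
We have $\la^{2s}k^4\lesssim G'$. So \eqref{Om2} and Young's inequality prove \eqref{F3}.

\step5{The negative direction}
By \eqref{Om1}, $|\kappa|\lesssim\la^s\Omega$. Moreover
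$$\kappa'=\int\partial_tz\,Q_\la^p+\hat k\int z\,V_\la Z_\la=O\big(\la^{-s}\|\partial_tz\|_2+k^2\big).$$
Hence $\la^{-2s}\kappa^2+|\kappa\kappa'|\lesssim\Omega^2+\|\partial_tz\|_2^2+\la^{2s}k^4$. Now \eqref{F4} follows from \eqref{Om2}.
\end{proof}

\section{Proof of Proposition \ref{boot}}\label{secclose}

\subsection{Improved bounds}

\begin{lemma}\label{improve}
Assume \eqref{init}. As long as $\F\ge-2KG$, the solution is admissible and satisfies \eqref{sharp}, with $C_*$ depending only on $K$ and $K_2$.
\end{lemma}

\begin{proof}
By \eqref{init}, the solution is admissible for small times. Suppose that it is admissible on $[0,t_1]$, and that $\F\ge-2KG$ there. It suffices to prove \eqref{sharp} and to improve \eqref{B1} and \eqref{B2} strictly.

By \eqref{F1} and \eqref{init}, $|\F(0)|+\kappa(0)^2\lesssim K_2G(0)$. Integrating \eqref{F3} gives
$$\F(t)+\int_0^t\|\partial_tz\|_2^2\le CK_2G(t).$$
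With the lower bound on $\F$, this yields $\int_0^t\|\partial_tz\|_2^2\lesssim(K+K_2)G$. Integrating \eqref{F4} gives the same bound for $\kappa^2$, and then \eqref{F2} gives it for $h^2$. This is \eqref{sharp}. For small $\theta_0$, it improves the bound on $h$ in \eqref{B1}.

The computation \eqref{length}, performed on $[0,t_1]$, gives $\|\e\|_{\Hs}\le\frac\delta2+o(1)$. Next, $(D^2)'=-2\F\le4KG$, and by \eqref{B2}
$$\int_0^tG\,dt'\lesssim\int_{\theta(t)}^{\theta(0)}\Big(\frac{\theta(0)}\theta\Big)^{2\nu}\theta^{-\beta}d\theta=o(1)\,\theta(t)^{-2\nu}.$$
Hence $D\le(1+o(1))\theta^{-\nu}$.

Finally Lemma \ref{modul} applies. Summing \eqref{slow} gives, for $t'\le t$,
$$\Big|\log\frac{m(t)}{m(t')}\Big|\le o(1)\Big(1+\nu\log\frac{\theta(t')}{\theta(t)}\Big).$$
This improves \eqref{B2}.
\end{proof}

\subsection{Dynamics of the unstable direction}

\begin{lemma}[Outgoing behavior]\label{out}
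There is $K$ such that the following holds for small $\theta_0$. If an admissible solution satisfies $\F\le-\frac K2G$ at time $t$, then $\kappa(t)\ne0$. If moreover $t>0$, then $(\F+KG)'(t)<0$.
\end{lemma}

\begin{proof}
For large $K$, \eqref{F2} gives $\kappa^2\ge G$. Since $\la^{-2s}G\approx G'/b$, \eqref{F4} yields $\|\partial_tz\|_2^2\ge(\frac cb-C)G'$. Then by \eqref{F3},
$$(\F+KG)'\le\Big(C+K-\frac cb\Big)G'.$$
This is negative for small $\theta_0$, by \eqref{b0}.
\end{proof}

This fixes $K$. For the data $g_0+\alpha\psi_0$, \eqref{z0} and \eqref{F1} give
\begin{gather*}
\frac{\F(0)}{G(0)}\le\alpha^2K_1^2(H(H\psi),H\psi)+C+o(1),\\
\frac{\kappa(0)}{G(0)^{1/2}}=-\alpha K_1(H\psi,Q)_s+o(1).
\end{gather*}
By \eqref{psi}, we can fix $K_1$ so large that
\begin{equation}\label{ends}
\F(0)<-KG(0)\ \text{ for }\alpha=\pm1,\quad\text{with opposite signs of }\kappa(0).
\end{equation}
We then fix $\theta_0$.

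\subsection{Conclusion}
By compactness of $[-1,1]$, there is a neighborhood $\mathcal O$ of $g_0$ such that \eqref{init} and \eqref{ends} hold for the data $g+\alpha\psi_0$, for all $g\in\mathcal O$ and $|\alpha|\le1$. Fix $g\in\mathcal O$.

Assume, for contradiction, that for each $\alpha\in[-1,1]$ there is a first time $t^*(\alpha)\in[0,T)$ at which $\F\le-KG$. By Lemmas \ref{improve} and \ref{out}, the solution is admissible on $[0,t^*]$ and $\kappa(t^*)\ne0$.

We claim that $t^*$ is continuous. It is lower semicontinuous by continuity of the flow. If $\F(0)<-KG(0)$, then $t^*=0$ near $\alpha$. Otherwise $\F+KG$ vanishes at $t^*$. In that case the solution stays admissible for a short time after $t^*$, by Lemma \ref{improve}. By Lemma \ref{out}, $\F+KG$ becomes negative at once. This gives the upper semicontinuity.

Hence $\alpha\mapsto\operatorname{sign}\kappa(t^*(\alpha))$ is continuous from $[-1,1]$ to $\{-1,1\}$. It takes both values by \eqref{ends}, which is a contradiction. So for some $\alpha\in(-1,1)$ we have $\F>-KG$ on all of $[0,T)$. Lemma \ref{improve} concludes the proof of Proposition \ref{boot}, and hence of Theorem \ref{main}.\qed

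\section{Proof of Theorem \ref{none}}

Here $\sigma\ge2$ and $p\le2$. Suppose that $u$ satisfies \eqref{conv}. Since $f(u)\in L^\infty_{loc}([0,T);H^s)$, both $Au$ and $z=\partial_tu$ belong to $C((0,T);L^2)$. The energy stays bounded, and $E(u)'=-D^2$ with $D=\|z\|_2$. So $D^2$ is integrable up to $T$. In what follows, $t$ is close to $T$.

\step1{Modulation and coercivity}
By \eqref{conv}, the functions $u(t)_{1/\la(t)}$ converge weakly to $Q$ in $\Hs$. By the implicit function theorem, we can multiply $\la$ by a factor $1+o(1)$ so that it is $C^1$ and $\e=u-Q_\la\perp Z_\la$. We still have $\e\to u^*$ in $\Hs$, and so $\|V_\la\e\|_{p_*}\to0$. Differentiating the orthogonality condition gives
$$|\la_t/\la|\lesssim|(z,V_\la Z_\la)|\lesssim\la^{-s}D.$$

Since $p\le2$, we have $|\NL(\e)|\lesssim\min(|\e|^p,Q_\la^{p-2}\e^2)$. Take $\varphi\in C_c^\infty$ close to $u^*$ in $\Hs$. By Lemma \ref{coer}, and \eqref{gn} applied to $\e-\varphi$,
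$$\|A\e\|_2\lesssim D+\|\e\|_{2p}^p\lesssim D+\|\e-\varphi\|_{\Hs}^{p-1}\|A\e\|_2+C(\varphi).$$
The middle term is absorbed, and $\|A\e\|_2\lesssim1+D$.

\step2{A corrected scale}
Let $\Psi=\Psi_{\la,1}$ and $\Theta=\la^{s(2-\sigma)}\ge1$. We set
$$J=(\e,\Psi),\qquad M=\frac a2\int_\la^1\ell^{s(2-\sigma)}L(\ell^{-2s})\frac{d\ell}\ell.$$
Since $L(\varrho)\to\|Z\|_2^2$, we have $M\approx\Theta$ if $\sigma>2$, and $M\approx|\log\la|$ if $\sigma=2$. In both cases $M\to\infty$ and $\Theta\lesssim M$.

By \eqref{k1}, $\|\Psi\|_{\Hm}\lesssim M$, while $\|\Psi\|_1\lesssim1$. Hence $\Psi/M\rightharpoonup0$ in $\Hm$. As $\e$ converges strongly in $\Hs$, we get $J=o(M)$.

We have $\partial_t\e=z+\frac a2\frac{\la_t}\la Z_\la$. So \eqref{k4} gives
$$(M+J)'=(z,\Psi)+(\e,\partial_t\Psi).$$
We compute $(z,\Psi)$ from \eqref{flux}. The two linear terms are $O(1)$ by \eqref{k1}. Moreover $|\Psi|\lesssim\la^{-a/2}Q_\la$. By the Hardy inequality $\||x|^{-2s}\e\|_2\lesssim\|A\e\|_2$, valid for $N>4s$,
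$$|(\NL(\e),\Psi)|\lesssim\la^{-a/2}\int V_\la\e^2\lesssim\la^{2s-a/2}\int\frac{\e^2}{|x|^{4s}}\lesssim\Theta(1+D^2).$$

Next,
$$\widehat{\partial_t\Psi}(\xi)=\frac{\la_t}\la\,\frac{1-e^{-|\xi|^{2s}}}{|\xi|^{2s}}\,(\xi\cdot\nabla\widehat\Phi)(\la\xi).$$
By \eqref{holder} applied to $\operatorname{div}(y\Phi)$, the function $\xi\cdot\nabla\widehat\Phi$ is $O(|\xi|^{3s/2})$. It is also rapidly decreasing. Since $N>5s$, it follows that $|\xi|^{-4s}\,\xi\cdot\nabla\widehat\Phi\in L^2$. Therefore
$$|(\e,\partial_t\Psi)|\le\|A\e\|_2\|A^{-1}\partial_t\Psi\|_2\lesssim(1+D)\,\la^{-s}D\,\la^{4s-\frac N2}\lesssim\Theta(1+D^2).$$

We conclude that $|(M+J)'|\lesssim(1+D^2)(M+J)$. So $M+J$ stays bounded as $t\to T$. This contradicts $M+J=(1+o(1))M\to\infty$, and Theorem \ref{none} is proved.\qed

\appendix

\section{Coercivity and interpolation estimates}

Except in Lemma \ref{nonlin}, the dimension $N>2s$ is arbitrary here.

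\subsection{The spectral gap}
We use the following result, see \cite{CFW} and \cite{DPS}. The eigenvalue problem $Aw=\Lambda Q^{p-1}w$ in $\Hs(\R^N)$ has discrete spectrum. Its first two eigenvalues are $1$ and $p$. The corresponding eigenspaces are spanned by $Q$, and by $Z,\partial_1Q,\dots,\partial_NQ$. Expanding a radial function in the eigenbasis gives:

\begin{lemma}\label{spectral}
The operator $H$ is an isomorphism from $\{w\in\Hs_{rad}:\ w\perp Z\}$ onto $\{g\in\Hm_{rad}:\ (g,Z)=0\}$. For radial $w\perp Z$,
$$(Hw,w)\ge c\|w\|_{\Hs}^2-C(w,Q)_s^2.$$
\end{lemma}

\subsection{Coercivity of $H$ in $L^r$}

\begin{lemma}\label{coer}
Let $2\le r<p+1$ and $p_*\le q\le r$. If $w\in\Hs$ is radial, $Aw\in L^r$ and $w\perp Z$, then
$$\|Aw\|_r+\|Vw\|_q+[w]_r\lesssim\|Hw\|_r,\qquad\text{where }\ [w]_r=\sup_{R\ge2}\frac{\|w\|_{L^r(|y|\le R)}}{R^{2s}\log R}.$$
\end{lemma}

\begin{proof}
We have $\frac Nq-\frac Nr<2s$. So H\"older's inequality on dyadic shells gives
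\begin{equation}\label{shell}
\|Vw\|_q\lesssim[w]_r\sum_{R=2^j\ge2}R^{\frac Nq-\frac Nr-2s}\log R\lesssim[w]_r.
\end{equation}

\step1{A Hardy inequality}
We claim that $[w]_r\lesssim\|Aw\|_r$. Normalize $\|Aw\|_r=1$, and let $\varsigma=2s-\frac Nr<2$. If $\varsigma<0$, the claim follows from the Sobolev and H\"older inequalities.

Let $\varsigma\ge0$, and let $w=\sum_{j\in\mathbb Z}w_j$ be a radial Littlewood--Paley decomposition. Then $\|w_j\|_r\lesssim2^{-2sj}$. Since $\nabla w_j(0)=0$, Bernstein's inequality gives
$$|w_j(y)-w_j(0)|\lesssim2^{-\varsigma j}\min(1,2^{2j}|y|^2).$$
The series $\bar w=\sum_{j<0}w_j(0)$ converges, because $w\in\Hs$. We sum the $L^r$ bound over $j\ge0$ and the pointwise bound over $j<0$. This gives $[w-\bar w]_r\lesssim1$.

Now $\int w\Phi=0$, while $\int\Phi=-c_1\ne0$. By \eqref{shell},
$$c_1|\bar w|=\Big|\int(w-\bar w)VZ\Big|\lesssim\|V(w-\bar w)\|_{p_*}\lesssim1.$$
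As $\frac Nr\le2s$, we get $[\bar w]_r\lesssim1$, and the claim follows.

\step2{Conclusion}
Let $w_1=A^{-1}(Vw)\in\Hs$ and $w_2=w-w_1$. We have $(w_1,Z)_s=\int wVZ=0$. Hence both $w_1$ and $w_2$ are orthogonal to $Z$. They satisfy
$$Aw_2=Hw,\qquad Hw_1=Vw_2.$$
By Step 1, $[w_2]_r\lesssim\|Hw\|_r$. By H\"older's inequality, Lemma \ref{spectral} and \eqref{shell},
$$[w_1]_r\lesssim\|w_1\|_{\Hs}\lesssim\|Vw_2\|_{p_*}\lesssim\|Hw\|_r.$$
This bounds $[w]_r$. The other two terms are bounded by \eqref{shell} and $Aw=Hw+Vw$.
\end{proof}

\subsection{Interpolation bounds}
We start from the identity $w=\Ga_\rho*w+\int_0^\rho\Ga_{\rho'}*Aw\,d\rho'$. For $q>\frac N{2s}$ and every $\rho>0$, it gives
\begin{equation}\label{linfty}
\|w\|_\infty\lesssim\rho^{-\sigma/2}\|w\|_{p+1}+\rho^{1-\frac N{2sq}}\|Aw\|_q.
\end{equation}
It also gives $|w|\lesssim\rho^{-\sigma/2}\|w\|_{p+1}+\rho\,\mathcal M(Aw)$, where $\mathcal M$ is the maximal function. Optimizing in $\rho$ at each point, as in \cite{Hed}, we get $|w|^p\lesssim\|w\|_{p+1}^{p-1}\mathcal M(Aw)$. Hence, for $1<r<\infty$,
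\begin{equation}\label{gn}
\|w\|_{pr}^p\lesssim\|w\|_{\Hs}^{p-1}\|Aw\|_r.
\end{equation}

\begin{lemma}\label{nonlin}
Let $N<6s$ and $2\le r<p+1$. Let $e\perp Z$ be radial, with $Ae\in L^r$ and $\|e\|_{\Hs}$ small enough. Then
$$\|He\|_r\lesssim\|-A(Q+e)+f(Q+e)\|_r.$$
\end{lemma}

\begin{proof}
The function on the right is $-He+\NL(e)$. By \eqref{point}, \eqref{gn} and Lemma \ref{coer},
$$\|\NL(e)\|_r\lesssim d\|Ve\|_r+d^{2-p}\|e\|_{pr}^p\lesssim\big(d+d^{2-p}\|e\|_{\Hs}^{p-1}\big)\|He\|_r.$$
We choose $d$ small, and then $\|e\|_{\Hs}$ small, so that $\|\NL(e)\|_r\le\frac12\|He\|_r$.
\end{proof}

\end{document}
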